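\documentclass[12pt,a4paper,leqno,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\Sp{{\rm Sp}}
\def\SU{{\rm SU}}
\def\SO{{\rm SO}}
\def\Spin{{\rm Spin}}
\def\U{{\rm U}}
\def\rKO{\widetilde{K{\rm O}}}
\def\ph{{\rm ph}}
\def\ch{{\rm ch}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\begin{document}

\title[Obstruction theory and Hilbert's tenth problem]
{Obstruction theory and\\ Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the representations of compact connected Lie groups $G$ for which
the existence of a $G$-structure on a closed manifold is algorithmically
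decidable in all dimensions. For every other representation the problem is
undecidable in each dimension above an explicit bound. In particular, the
existence of $k$ independent vector fields on a closed oriented $n$-manifold is
undecidable exactly when $n-k$ is even and $n/2<k<n$. The corresponding result
for immersions answers a question of Manin and Weinberger. The existence of an
almost quaternionic structure is undecidable in every dimension $4m\ge16$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a compact connected Lie group, let $\rho:G\to\SO(n)$, $n\ge3$, be a
homomorphism, and write $V$ for the corresponding real representation.
A $G$-structure on an $n$-manifold $M$ is a principal $G$-bundle whose
associated bundle with fibre $V$ is isomorphic, as an oriented bundle, to the
tangent bundle $\tau M$. Unless otherwise stated, manifolds are closed,
connected, smooth and oriented. We study the \emph{$G$-structure problem}:
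$\rho$ is fixed, and one has to decide whether a given $M$ has a $G$-structure.

Cohomological answers are known for many groups in dimension $4$ \cite{HH},
in dimensions $6$ and $7$ \cite{CCS} and in dimension $8$ \cite{CCV}, and for
small numbers of vector fields in all dimensions \cite{T, AD}. Some of these
criteria can be checked by inspection. Others ask for cohomology classes that
satisfy polynomial equations and congruences. We show that a criterion of the
second kind exists for every $\rho$ (Theorem \ref{reduction}), and then ask
whether any algorithm can evaluate it.

Hilbert's tenth problem was used in \cite{CKMVW} to prove that the extension
problem for maps into an even-dimensional sphere is undecidable. Manin
\cite{Ma} showed that the extension problem is decidable when the target is
rationally an $H$-space, and related the other cases to systems of bilinear
equations. The work closest to ours is that of Manin and Weinberger \cite{MW}.
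They proved that the existence of an immersion of an $n$-manifold in
$\R^{n+c}$ is decidable if $c$ is odd or $n<2c$, and undecidable if $c$ is even
and $n\ge4c$. They left open the range $2c\le n<4c$ for even $c$. The equation
$e^2=p_{c/2}$, on which the immersion problem turns, is the model for the
equations used here. We have to deal with arbitrary groups, and we need closed
manifolds whose dimension exceeds the degree of the equations by only one or,
for quaternionic structures, not at all.

Our main result is the following dichotomy. In it we allow trivial summands to
be added to $V$, so that $\rho$ defines a problem in every dimension
$n\ge\dim V$. The number $D(V)$, defined in Section 2, is the degree of the
first Pontrjagin class of $V$ that is non-zero and decomposable modulo the
preceding ones.

\begin{thm}\label{main}
Let $V$ be a real representation of a compact connected Lie group $G$.
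\begin{enumerate}
\item[(i)] If the Pontrjagin classes of $V$ generate the ring
$H^*(B\rho(G);\,\Q)$, then the $G$-structure problem is decidable in every
dimension $n\ge\dim V$.
\item[(ii)] Otherwise $D(V)$ is finite, and the problem is undecidable in every
dimension $n\ge\dim V$ with $n>D(V)$. It remains undecidable for spin manifolds
and, if $n>D(V)+1$, for simply connected spin manifolds.
\end{enumerate}
\end{thm}

For $G=\SO(c)$ with $c$ even we have $D(V)=2c$, and the bound is sharp.

\begin{thm}\label{span}
Fix $n\ge 3$.
\begin{enumerate}
\item[(i)] The existence of $k$ linearly independent vector fields on an
$n$-manifold is undecidable if $n-k$ is even and $n/2<k<n$. For all other $k$
it is decidable.
\item[(ii)] The existence of an immersion of an $n$-manifold in $\R^{n+c}$,
$c\ge1$, is undecidable if $c$ is even and $n>2c$. For all other $c$ it is
decidable.
\end{enumerate}
\end{thm}

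Part (ii) settles the range left open in \cite{MW}, except for non-orientable
manifolds of dimension exactly $2c$, which we do not consider.

An equation of degree exactly $n$ is a single Diophantine equation, and then
either answer is possible. Both occur among the groups that act transitively on
spheres.

\begin{thm}\label{transitive}
Let $G\subseteq\SO(n)$ be a closed connected subgroup, other than
$\Sp(3)\cdot\Sp(1)$, that acts transitively on $S^{n-1}$. The $G$-structure
problem is undecidable if $G$ is $\Sp(m)\cdot\Sp(1)$ with $m\ge4$ or
$\Sp(m)\cdot\U(1)$ with $m\ge3$, even for simply connected spin manifolds.
In all other cases it is decidable.
\end{thm}

The excluded group leads to one cubic equation, and we leave it open. Nor do we
classify all representations in the dimensions $n\le D(V)$. In dimension $7$,
however, the answer is complete.

\begin{cor}
For $\rho:G\to\SO(7)$ the $G$-structure problem is undecidable if and only if
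$\rho(G)$ is a non-trivial torus. In particular, no algorithm decides whether a
simply connected spin $7$-manifold has five independent vector fields.
\end{cor}

Such a manifold always has four, by \cite[Corollary 1.2 and Remark 4.4]{CCS}.

\begin{proof}
The class $p_1$ is the sum of the squares of the weights of $V$. If $\rho(G)$
is a non-trivial torus, this is non-zero and decomposable, so that $D(V)=4$.
If $\rho(G)$ is not abelian, $p_1$ is non-zero on a simple factor of $G$ and
hence indecomposable. No other characteristic class has degree at most $7$, so
Proposition \ref{criterion} applies. It also applies if $\rho$ is trivial.
\end{proof}

\section{The characteristic classes of a representation}
This section fixes notation and collects some standard facts. The ring
$B=H^*(BG;\,\Q)$ is polynomial on generators of even degree. We write
$p_j\in B$ and $e\in B$ for the Pontrjagin classes and the Euler class of $V$,
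and put $B_j=B/(p_1,\ldots,p_j)$. As long as the image of $p_j$ in $B_{j-1}$ is
zero or indecomposable, $B_j$ is again a polynomial ring. We set
$$
D(V)=4j
$$
for the first $j$ such that this image is non-zero and decomposable, and
$D(V)=\infty$ if there is no such $j$.

\begin{lemma}\label{D}
We have $D(V)=\infty$ if and only if the Pontrjagin classes of $V$ generate
$H^*(B\rho(G);\,\Q)$.
\end{lemma}

\begin{proof}
The ring $B$ is a polynomial extension of $H^*(B\rho(G);\,\Q)$, so we may assume
that $\rho$ is injective. If the $p_j$ generate $B$, a decomposable element of
degree $4j$ vanishes in $B_{j-1}$, and $D(V)=\infty$. Conversely, if
$D(V)=\infty$, then $B/(p_1,p_2,\ldots)$ is a polynomial ring. It is also
finite-dimensional. For the $p_j$ are the elementary symmetric functions in the
squares of the weights, and these have no common zero on the complexified
Cartan algebra other than the origin. So the quotient is $\Q$.
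\end{proof}

Let $P$ be a finite product of finite wedges of spheres of positive even
dimension, and let $\mu_K:P\to P$ be the map of degree $K$ on each sphere.

\begin{lemma}\label{scale}
Let $h:B\to H^*(P;\,\Q)$ be a homomorphism of graded rings. There is an integer
$K_0>0$ with the following property. For every positive multiple $K$ of $K_0$
there is a map $g:P\to BG$ with $g^*=\mu_K^*\circ h$ such that both the Euler
class of $g^*V$ and its class in $\rKO(P)$ are divisible by $2$.
\end{lemma}

\begin{proof}
The suspension of $P$ is a wedge of spheres, and the degree of $\mu_K$ on each
of them is a positive power of $K$. Integral classes which generate $B$ freely
give a map $BG\to\prod K(\Z,d_i)$ whose fibre has finite homotopy groups. After
composition with some $\mu_K$, the homomorphism $h$ is realized by a map
$P\to\prod K(\Z,d_i)$. The finitely many obstructions to lifting it lie in
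finite cohomology groups, and each in turn is killed by composing with a
further $\mu_K$. A last composition with $\mu_2$ gives the divisibility.
\end{proof}

\begin{lemma}\label{KO}
Suppose that $H^*(M;\,\Z)$ is torsion-free. Two elements of $2\,\rKO(M)$ with
the same rational Pontrjagin classes are equal.
\end{lemma}

\begin{proof}
Write them as $2\alpha$ and $2\beta$. The Chern character is injective on
$K(M)$, so $\alpha$ and $\beta$ have the same complexification. The real
classes underlying these complexifications are $2\alpha$ and $2\beta$.
\end{proof}

An oriented $n$-dimensional bundle $\xi$ over an $n$-manifold $M$ that is stably
isomorphic to $\tau M$ is obtained by twisting $\tau M$, over a disc, with a
multiple of $\tau S^n$. This has two consequences.

\smallskip
\par\noindent
(A) If $n$ is even and the Euler number of $\xi$ is $\chi(M)$, then
$\xi\cong\tau M$; see \cite[Theorem 7.1]{CCS}.

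\smallskip
\par\noindent
(B) If $n$ is odd, then either $\xi\cong\tau M$, or the pullback of $\xi$ to
$M'=M\#(S^2\times S^{n-2})$ is isomorphic to $\tau M'$. Indeed, $\tau S^n$ has
order at most $2$. The manifold $S^2\times S^{n-2}$ is parallelizable, and the
clutching map along the neck of the connected sum is that of $\tau S^n$. So
$\tau M'$ is the pullback of the twisted bundle.

\smallskip
We use two results from number theory. There is an algorithm that decides
whether one equation of degree at most $2$, in any number of unknowns, has an
integer solution \cite{Si, GS}. There is no such algorithm for polynomial
equations in general \cite{Mat}. We need the latter in a slightly stronger form.

\begin{lemma}\label{H10}
Fix an integer $L>0$. Consider systems of equations of degree at most $2$, with
integer coefficients, such that every solution in $L^{-1}\Z$ is integral.
No algorithm decides whether such a system has an integer solution.
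\end{lemma}

\begin{proof}
Any equation becomes a quadratic system when new unknowns are introduced for
monomials. For each unknown $\zeta$ of that system, adjoin unknowns and
quadratic equations that define $\zeta^2,\zeta^4,\ldots,\zeta^{2^L}$. If
$\zeta$ is rational but not integral, the last of these has denominator greater
than $L$.
\end{proof}

As input to an algorithm, a manifold is presented as in \cite[Section 2.2]{MW}.
From the presentation one computes a triangulation and simplicial classifying
maps for the tangent and normal bundles, and our algorithms use only these.
The data $G$, $\rho$ and $n$ are fixed, so any finite object depending only on
them may be built into an algorithm.

The manifolds in Sections 4 and 5 are made from copies of finitely many fixed
pieces by explicit connected sums and surgeries, so their construction is
effective. Alternatively, the properties that we use are witnessed by finitely
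many simplicial maps and homotopies. Presentations with these properties can
therefore be found by searching through the enumeration of compact manifolds
given in \cite{MW}.

\section{$G$-structures and Diophantine equations}
A subset of a finite-dimensional rational vector space will be called
\emph{periodic} if it is a finite union of cosets of a lattice of full rank.
To compute such a set means to list the lattice and the cosets.

Let $\Psi$ be a polynomial automorphism of $\Q^r$ with polynomial inverse. If
$S$ is periodic, then so is $\Psi(S)$, and it can be computed from $S$ and
$\Psi$. For suppose that $S\subseteq K^{-1}\Z^r$ is stable under translation by
$K\Z^r$. By clearing denominators we find $K_1$ and $K_2$ such that
$\Psi(S)\subseteq K_1^{-1}\Z^r$ and
$$
\Psi^{-1}(w+K_2w')-\Psi^{-1}(w)\in K\Z^r
\quad\text{for all $w\in K_1^{-1}\Z^r$, $w'\in\Z^r$.}
$$
Then $\Psi(S)$ is stable under translation by $K_2\Z^r$.

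A choice of polynomial generators of $B$, of degrees $d_i$, identifies the set
of graded ring homomorphisms $B\to H^*(M;\,\Q)$ with
$\bigoplus H^{d_i}(M;\,\Q)$. A change of generators acts by a polynomial
automorphism. So we may speak of periodic sets of homomorphisms.

\begin{thm}\label{reduction}
Fix $n\ge3$ and $\rho:G\to\SO(v)$, $v\ge3$. Let $\xi$ be an oriented
$v$-dimensional vector bundle over an $n$-manifold $M$. From $M$ and $\xi$ one
can compute a periodic set $S$ of homomorphisms $B\to H^*(M;\,\Q)$ with the
following property. The structure group of $\xi$ reduces to $G$ if and only if
some $h\in S$ takes the Pontrjagin and Euler classes of $V$ to those of $\xi$.
\end{thm}

The proof is given in Section 6. All our positive results come from the next
consequence.

\begin{prop}\label{criterion}
Suppose that $B=\Q[x_1,\ldots,x_a,z_1,\ldots,z_b]$, where the $x_i$ are
Pontrjagin classes of $V$. Suppose also that the Pontrjagin and Euler classes of
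$V$ of cohomological degree at most $n$ are polynomials of degree at most $1$ in
the $z_i$, with at most one exception, which lies in $H^n(BG;\,\Q)$ and is
quadratic in the $z_i$. Then it is decidable whether the structure group of
$\xi$ reduces to $G$.
\end{prop}

\begin{proof}
The classes $h(x_i)$ are prescribed by $\xi$. Once they are substituted, the
conditions on the $h(z_i)$ are linear, apart from at most one quadratic equation
in $H^n(M;\,\Q)=\Q$. In each coset making up $S$, the linear conditions define
either the empty set or a coset of a computable subgroup. On parametrizing this
coset we are left with at most one quadratic equation in integer unknowns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm (i)}]
Some of the $p_j$ are polynomial generators of $H^*(B\rho(G);\,\Q)$. Take them
as the $x_i$. Then no characteristic class of $V$ involves the $z_i$.
\end{proof}

The table lists further cases to which Proposition \ref{criterion} applies.
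In the first two rows $V=\R^c\oplus\R^{v-c}$ with $v>c$, and $e'$ is the Euler
class of $\R^c$.

\bigskip
\renewcommand{\arraystretch}{1.3}
\centerline{
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $n$ & Generators $x$ & Generators $z$\\
\hline
$\SO(c)$, $c$ odd & any & $p_j$, $2j<c$ & none\\
\hline
$\SO(c)$, $c$ even & $n\le2c$ & $p_j$, $2j<c$ & $e'$\\
\hline
$\Sp(m)$, $\Spin(7)$, $\Spin(9)$ & $4m$, $8$, $16$ &
$p_j$, $j\le{\rm rank}\,G$ & none\\
\hline
$G_2$ & $7$ & $p_1$ & one, of degree $12$\\
\hline
$\Sp(2)\cdot\U(1)$, $\Sp(2)\cdot\Sp(1)$ & $8$ & $p_1$, $p_2$ &
one, of degree $2$ or $4$\\
\hline
$\U(m)$, $\SU(m)$, $m$ odd & $2m$ & $p_j$, $2j<m$ & $c_i$, $i$ odd\\
\hline
$\U(m)$, $\SU(m)$, $m$ even & $2m$ & $p_j$, $2j\le m$ & $\omega_i$, $i$ odd\\
\hline
\end{tabular}}
\bigskip

In the second row the only non-linear class is $p_{c/2}=(e')^2$, and it matters
only when $n=2c$.

For the spin representations, $\ch(V\otimes\C)$ is a multiple of
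$\prod\cosh(t_i/2)$ in the standard coordinates $t_i$. The Taylor coefficients
of $\log\cosh$ in positive even degrees are non-zero. Hence $p_j$ is, modulo
decomposables, a non-zero multiple of $\sum t_i^{2j}$.

In the fifth row the weights are $x\pm y_1$, $x\pm y_2$ and their negatives.
These give $8e=4p_2-p_1^2$, so $e$ does not involve $z$.

In the last row let $c$ be the total Chern class and $\bar c$ its conjugate, so
that $c\bar c=1-p_1+p_2-\cdots$. Put $\omega=\sqrt c-\sqrt{\bar c}$. Its
component $\omega_i$ of degree $2i$ vanishes for even $i$, and is congruent to
$c_i$ modulo decomposables for odd $i$. The identity
$c+\bar c=\omega^2+2\sqrt{c\bar c}$ shows that $e=c_m$ is quadratic in the
$\omega_i$. For $\SU(m)$ the generator of degree $2$ is omitted.

\begin{proof}[Proof of the decidability in Theorems \ref{span} and
\ref{transitive}]
A manifold has $n-c$ independent vector fields if and only if $\tau M$ reduces
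to $\SO(c)$. By Hirsch's theorem \cite{Hi}, it immerses in $\R^{n+c}$ if and
only if its stable normal bundle does so. Both problems are covered by the first
two rows of the table, the case $c=0$ being that of the trivial group.

The groups acting transitively on spheres are $\SO(n)$, $\U(m)$, $\SU(m)$,
$\Sp(m)$, $\Sp(m)\cdot\U(1)$, $\Sp(m)\cdot\Sp(1)$, $G_2$, $\Spin(7)$ and
$\Spin(9)$; see \cite[7.13]{Be}. There is nothing to decide for $\SO(n)$. Since
$\Sp(1)\cdot\U(1)=\U(2)$ and $\Sp(1)\cdot\Sp(1)=\SO(4)$, the table contains all
the other cases that are claimed to be decidable.
\end{proof}

\begin{remark}
Fields of oriented $k$-planes behave differently from fields of $k$-frames. Let
$G=\SO(k)\times\SO(n-k)$ with $2k<n$. The classes $p_j$ with $4j\le n$ can all
be taken as generators, and $e$ is zero or a product of two further generators.
So the existence of such a plane field is always decidable.
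\end{remark}

\section{Dimensions greater than $D(V)$}
We begin with a construction of manifolds with prescribed products in
cohomology. It is in the spirit of Sullivan's realization of arbitrary triple
products on $3$-manifolds \cite{Su}.

For every $l\ge1$ there is an almost parallelizable, $(2l-1)$-connected
$4l$-manifold with non-zero Pontrjagin number $p_l$ \cite{MK, KM}. Let $Y$ be a
connected sum of a positive even number of copies of it, where $4l<n$. The
stable tangent bundle of $Y$ is the pullback of a class
$2\gamma\in\rKO(S^{4l})$ by the map that collapses the complement of a disc.

A \emph{block} is an $n$-manifold, with either orientation, which is a product
of at least two spheres, or a product of $Y$ and at least one sphere. Some of
the sphere factors carry \emph{labels}. Factors with the same label must have
the same dimension, and this dimension must be at most $n-3$. A block with a
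labelled factor must contain $Y$ or have at least three factors. We regard a
labelled factor as an embedded sphere with its standard orientation.

\begin{lemma}\label{glue}
Let $N$ be the connected sum of finitely many blocks of dimension $n\ge5$.
There is an oriented cobordism $W$ from $N$ to a manifold $M$ with the following
properties.
\begin{enumerate}
\item[(a)] Up to homotopy, $W$ is obtained from $N$ by attaching cells. For each
label, carried by spheres $s_1,\ldots,s_r$, cells are attached along band sums
representing $s_i-s_{i+1}$, $1\le i<r$. For each block containing $Y$, cells are
attached along spheres representing a basis of $H_{2l}(Y;\,\Z)$.
\item[(b)] The restriction $H^*(W;\,\Z)\to H^*(M;\,\Z)$ is surjective, and
$H^*(M;\,\Z)$ is torsion-free.
\item[(c)] The stable tangent bundle of $W$ is the pullback of $2\gamma$ by a
map $W\to S^{4l}$. On a block containing $Y$ this map is the projection to $Y$
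followed by the collapse. On the other blocks it is constant.
\item[(d)] The Euler characteristic of $M$ is even. If no block has a circle as
a factor, then $M$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq N$ be the complement of the products of the disc in $Y$ with the
sphere factors, the connected sums being formed away from these. Give $U$ the
stable framing which on each block is, up to a reflection, the product of the
given framing off the disc in $Y$ and the framings of the spheres that extend
over discs. Call a sphere in $U$ with framed normal bundle \emph{admissible} if
this stable framing extends over the trace of the surgery on it.

A labelled sphere with its product normal framing is admissible. Two different
labelled factors of a block have dimensions adding up to less than $n$. So we
can choose two parallel copies of each labelled sphere, all of them disjoint.
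Their complement in $U$ is connected, and we form the band sums in (a) along
disjoint arcs. The obstruction to extending the stable framing lies in a
homotopy group of $\SO$ and is additive, so the band sums are admissible. (For
circles we choose the normal framing that makes the obstruction vanish.)

The classes in $H_{2l}(Y;\,\Z)$ are spherical, and $2l<n/2$. By general position
and \cite[Section 5]{KM}, a basis is represented by disjoint admissible spheres.
They can be taken to miss the other spheres, because a labelled factor in such a
block has dimension at most $n-4l$.

Let $W$ be the trace of all these surgeries. Then (a) and (c) hold. The
attaching spheres represent part of a basis of the free abelian group
$H_*(N;\,\Z)$. Hence the boundary map $H_*(W,N)\to H_{*-1}(N)$ is split
injective, and $H_*(W)$ is free. This boundary map factors through
$H_*(W,\partial W)$, so $H_*(W,N)\to H_*(W,\partial W)$ is split injective too.
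By Lefschetz duality, so is $H^*(W,M)\to H^*(W)$. This proves (b).

Every block has even Euler characteristic, and connected sums and surgeries
preserve the parity. The surgeries have codimension at least $3$, so $M$ is
connected and $\pi_1(M)=\pi_1(W)$, which is a quotient of $\pi_1(N)$.
\end{proof}

By (c), $M$ is spin. By (a) and (b), an integral class on $M$ extends to $W$,
where it takes equal values on spheres with equal labels and vanishes on
$H_{2l}(Y)$. A class of degree $n$ on $W$ has the same value on $M$ as on $N$.
If $n$ is even, we can give $\chi(M)$ any even value by adding unlabelled blocks
$S^2\times S^{n-2}$ or $S^3\times S^{n-3}$.

\begin{proof}[Proof of Theorem \ref{main}{\rm (ii)}]
By Lemma \ref{D}, $D=D(V)=4j$ is finite. Put $t=n-D\ge1$, and take $Y$ of
dimension $D$. Choose integral classes $y_1,y_2,\ldots$ on $BG$ whose images are
polynomial generators of $B_{j-1}$, and let $f(y)$ be the image of $p_j$. The
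polynomial $f$ is non-zero and has no linear term.

\smallskip
\par\noindent
{\it Step 1. A multilinear form.}
Let $k\ge2$ be the least number of factors in a monomial of $f$. Choose a
monomial of $f$ with $k$ factors, and let $d_1,\ldots,d_k$ be their degrees.
Write $\Pi_d$ for the rational vector space dual to the span of the $y_i$ of
degree $d$. Put $Q=S^{d_1}\times\cdots\times S^{d_k}$, with cohomology
generators $\sigma_1,\ldots,\sigma_k$.

Suppose that values in $H^*(Q;\,\Q)$ are given to the $y_i$, and let
$u_a\in\Pi_{d_a}$ be evaluation on the $a$th sphere. Then
$y_i=\sum_a u_a(y_i)\sigma_a$ modulo products of two or more $\sigma_a$. A
product of more than $k$ of the $\sigma_a$ is zero. Therefore
\begin{equation}\label{T}
f(y)[Q]=T(u_1,\ldots,u_k),
\end{equation}
where $T$ is the multilinear form obtained by polarizing the part of $f$ with
$k$ factors. It is non-zero on the functionals dual to the factors of the chosen
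monomial. Fix an integer $L_0>0$ such that $L_0T$ takes integer values whenever
all the numbers $u_a(y_i)$ are integers.

Let $s\ge1$ be the largest rank of the bilinear form $T(-,-,w_3,\ldots,w_k)$ as
the $w_a\in\Pi_{d_a}$ vary. Choose $w_a$ for which this rank is attained, and
choose $v_1,\ldots,v_s\in\Pi_{d_1}$ and $v'_1,\ldots,v'_s\in\Pi_{d_2}$ with
$$
T(v_i,v'_{i'},w_3,\ldots,w_k)=\delta_{ii'}.
$$

\par\noindent
{\it Step 2. A model bundle.}
Put
$$
P=\Big(\bigvee_{i=1}^s S^{d_1}\Big)\times\Big(\bigvee_{i=1}^s S^{d_2}\Big)
\times S^{d_3}\times\cdots\times S^{d_k}.
$$
Define $h:B\to B_{j-1}\to H^*(P;\,\Q)$ by sending each $y_i$ to the linear
combination of the classes of the spheres whose coefficients are given by the
functionals $v_1,\ldots,v_s$, $v'_1,\ldots,v'_s$, $w_3,\ldots,w_k$. Take
$g:P\to BG$ as in Lemma \ref{scale}, with $K$ divisible by $p_j[Y]$, and put
$C=K^k$. The only non-zero rational Pontrjagin class of $g^*V$ is $p_j$. By
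(\ref{T}) it takes the value $C\delta_{ii'}$ on the top cell of $P$ indexed by
$(i,i')$. All the choices made so far depend only on $V$ and $n$.

\smallskip
\par\noindent
{\it Step 3. A linear system for a matrix.}
Let $\Sigma$ be a quadratic system in unknowns $\zeta_1,\ldots,\zeta_r$, as in
Lemma \ref{H10} with $L=L_0C$. Make it homogeneous by introducing $\zeta_0=1$.
Let $I$ be the disjoint union of $\{0,\ldots,r\}$ and a set $J$ of $s-1$
elements. For a matrix $(m_{ii'})_{i,i'\in I}$ consider the linear equations
$$
m_{00}=1,\qquad m_{i0}=m_{0i},\qquad
m_{ii'}=\delta_{ii'}\ \text{ if $i\in J$ or $i'\in J$},
$$
together with the equations of $\Sigma$ in which $\zeta_i\zeta_{i'}$ is replaced
by $m_{ii'}$. Number all these equations by $q$ and write them, with integer
coefficients, as
\begin{equation}\label{linear}
\sum_{i,i'\in I}\alpha^q_{ii'}m_{ii'}=\beta^q.
\end{equation}
If a solution has rank at most $s$, its submatrix indexed by $\{0,\ldots,r\}$
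has rank $1$. That submatrix is then $(\zeta_i\zeta_{i'})$ with
$\zeta_i=m_{i0}$, and $\zeta$ solves $\Sigma$. Conversely, a solution of
$\Sigma$ gives a solution of (\ref{linear}) of this form.

\smallskip
\par\noindent
{\it Step 4. The manifold.}
For each $q$, $i$ and $i'$ take $|\alpha^q_{ii'}|$ blocks $Q\times S^t$,
oriented by the sign of $\alpha^q_{ii'}$. Label the first factor $(1,i)$, the
second $(2,i')$, the $a$th factor $(a)$ for $3\le a\le k$, and the factor $S^t$
by $q$. For each $q$ take also $|\beta^qC/p_j[Y]|$ blocks $Y\times S^t$, with
$S^t$ labelled $q$. Orient them so that the signed sum of the numbers $p_j[Y]$
is $\beta^qC$. If $n$ is even, add unlabelled blocks to make $\chi(M)=0$.

Lemma \ref{glue} now gives $W$ and $M$. The manifold $M$ is spin, and it is
simply connected if $t>1$. Its only possibly non-zero rational Pontrjagin class
is $p_j$.

\smallskip
\par\noindent
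{\it Step 5. If $M$ has a $G$-structure, then $\Sigma$ has an integer solution.}
The structure gives a homomorphism $B\to H^*(M;\,\Q)$ that factors through
$B_{j-1}$. So we have classes $y_i\in H^*(M;\,\Z)$ with $f(y)=p_j(M)$
rationally. Extend them to integral classes on $W$. For a label $\lambda$ of a
factor of $Q$, let $u_\lambda$ be the functional given by evaluating the $y_i$
on a sphere with that label. Put $u_\lambda=0$ if the label is not used.

Let $\kappa_q\in H^t(N;\,\Z)$ be the sum, over the blocks with label $q$, of the
classes pulled back from the generator of $H^t(S^t;\,\Z)$. It vanishes on all
the attaching spheres, so it extends to $W$. Hence
$$
\big((f(y)-p_j(W))\,\kappa_q\big)[N]=\big((f(y)-p_j(M))\,\kappa_q\big)[M]=0.
$$
Every $y_i$ that occurs in $f$ has degree less than $D$ and therefore restricts
to zero on each copy of $Y$. Evaluating block by block and using (\ref{T}), we
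find that the matrix
$$
m_{ii'}=C^{-1}\,T(u_{(1,i)},u_{(2,i')},u_{(3)},\ldots,u_{(k)})
$$
satisfies (\ref{linear}). Its rank is at most $s$, by the definition of $s$, and
its entries lie in $L^{-1}\Z$. So $\Sigma$ has a solution in $L^{-1}\Z$, and
this solution is integral.

\smallskip
\par\noindent
{\it Step 6. The converse.}
Let $\zeta$ be an integer solution of $\Sigma$, and let $(m_{ii'})$ be the
corresponding solution of (\ref{linear}). Index the last $s-1$ spheres of each
wedge in $P$ by $J$. We map a block $Q\times S^t$ to $P$ by projecting to $Q$
and then taking a product of maps. The factor labelled $(1,i)$ goes to the first
sphere of the first wedge with degree $\zeta_i$ if $i\notin J$, and identically
to the sphere indexed by $i$ if $i\in J$. The second factor is treated in the
same way, and the remaining factors of $Q$ are mapped by the identity. All other
blocks go to the base point.

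These maps combine to give a map $N\to P$. Since $P$ is simply connected and
spheres with equal labels are mapped in the same way, the attaching spheres
become null-homotopic. So the map extends to $\varphi:W\to P$. Put
$\xi=\varphi^*g^*V$.

On a block with labels $(1,i)$ and $(2,i')$ we have
$p_j(\xi)=Cm_{ii'}\,\sigma_1\cdots\sigma_k$. Let $\kappa\in H^t(W;\,\Q)$ be
arbitrary, with value $\kappa(q)$ on the spheres labelled $q$. Then
$$
\big((p_j(\xi)-p_j(W))\,\kappa\big)[N]
=C\sum_q\kappa(q)\Big(\sum_{i,i'}\alpha^q_{ii'}m_{ii'}-\beta^q\Big)=0.
$$
By Lemma \ref{glue}(b) and Poincar\'e duality, $p_j(\xi\,|\,M)=p_j(M)$. The
other rational Pontrjagin classes of both bundles vanish, and both stable
classes are divisible by $2$. So $\xi\,|\,M$ is stably isomorphic to $\tau M$,
by Lemma \ref{KO}.

If $n$ is even, the Euler class of $\xi$ is zero, because $\dim P<n$. By (A),
$M$ has a $G$-structure. If $n$ is odd, (B) shows that $M$ or
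$M'=M\#(S^2\times S^{n-2})$ has one. Step 5 applies to $M'$ as well, since $M'$
is obtained by adding one unlabelled block.

Thus $\Sigma$ has an integer solution if and only if $M$ has a $G$-structure or,
for odd $n$, one of $M$ and $M'$ has. An algorithm for the $G$-structure problem
would contradict Lemma \ref{H10}.
\end{proof}

\begin{proof}[Proof of the undecidability in Theorem \ref{span}]
For $G=\SO(c)$ with $c\ge2$ even we have $B_{c/2-1}=\Q[e']$ and
$p_{c/2}=(e')^2$. So $D(V)=2c$, and (i) follows with $c=n-k$.

For (ii), repeat the proof above with the stable tangent bundle of $W$ replaced
by its inverse. This changes the sign of $p_j$, which we correct by reversing
the orientations of the blocks $Y\times S^t$. Steps 5 and 6 then show that the
stable normal bundle of $M$ reduces to $\SO(c)$ if and only if $\Sigma$ has an
integer solution. Statements (A) and (B) are not needed.
\end{proof}

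\section{Quaternionic structures in dimension $4m$}
Now let $G$ be $\Sp(m)\cdot\Sp(1)$ or $\Sp(m)\cdot\U(1)$, acting on $\R^{4m}$.
The weights are $\pm x\pm y_i$, $1\le i\le m$. Choose $z\in H^d(BG;\,\Z)$ which
is rationally a non-zero multiple of $x^2$ in the first case, where $d=4$, and
of $x$ in the second, where $d=2$. The Pontrjagin character is
$$
\ph=\ch(V\otimes\C)=4\cosh x\,\sum_{i=1}^m\cosh y_i .
$$
So $z$ and the components $\ph_1,\ldots,\ph_m$ of degrees $4,\ldots,4m$ are
polynomial generators of $B$. The Pontrjagin classes of a $4m$-manifold
therefore impose no equation on $z$. The only equation comes from the Euler
class, which we write as a polynomial
$$
e=\mathcal E(z,\ph_1,\ldots,\ph_m).
$$

\begin{lemma}\label{coefficient}
If $m=3$, $4$ or $5$, the coefficient of $z^{4m/d}$ in $\mathcal E$ is non-zero.
If $m\ge6$, the coefficient of $z^{16/d}\,\ph_{m-4}$ is non-zero.
\end{lemma}

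The calculation is given in the Appendix.

\begin{proof}[Proof of the undecidability in Theorem \ref{transitive}]
Put $k=4m/d$ if $m\le5$, and $k=16/d$ if $m\ge6$. In all the cases that we have
to consider, $k\ge4$.

If $m\le5$, let $P=(S^d)^k$. Define $h:B\to H^*(P;\,\Q)$ by sending $z$ to the
sum $\sigma_1+\cdots+\sigma_k$ of the generators and every $\ph_i$ to zero.

If $m\ge6$, put $l=m-4$ and $P=S^{4l}\times(S^d)^k$. Let $Y_0$ be an almost
parallelizable $4l$-manifold as in Section 4, with stable tangent bundle pulled
back from $\gamma_0\in\rKO(S^{4l})$. Define $h$ as before, except that $\ph_l$
is sent to $\ph_l(\gamma_0)$.

In both cases take $g:P\to BG$ as in Lemma \ref{scale}, with $K$ even. If
$m\ge6$, let $Y$ be the connected sum of $K$ copies of $Y_0$.

We use blocks $(S^d)^k$ if $m\le5$ and $Y\times(S^d)^k$ if $m\ge6$, with all the
sphere factors labelled. Suppose that on such a block $z$ takes the value
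$\zeta_1\sigma_1+\cdots+\zeta_k\sigma_k$ and that $\ph$ is the Pontrjagin
character of the block. Then $z^{k+1}=0$. Of the classes $\ph_i$, only $\ph_l$
(for $m\ge6$) is non-zero, and its square vanishes. Hence, with the product
orientation, the value of $\mathcal E$ on the block is
\begin{equation}\label{A}
A\,\zeta_1\cdots\zeta_k
\end{equation}
for a rational constant $A$, which is non-zero by Lemma \ref{coefficient}. The
same calculation on $P$ shows that the Euler number of $g^*V$ is $AK^k$. By
Lemma \ref{scale} this is an even integer.

Let $\Sigma$ be a system as in Lemma \ref{H10} with $L=K$. Write its equations
as $F_q(\zeta_0,\ldots,\zeta_r)=0$, where the $F_q$ are quadratic forms and
$\zeta_0=1$. Consider the form of degree $k$
$$
\Phi(\zeta)=\zeta_0^{k-4}\Big(\zeta_0^4+(K^k+1)\sum_q F_q(\zeta)^2\Big).
$$
Write $\Phi$ as a sum of monomials $\pm\zeta_{i_1}\cdots\zeta_{i_k}$. For each
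of them take one block, with labels $i_1,\ldots,i_k$ and with orientation given
by the sign. Add unlabelled blocks so that $\chi(M)=AK^k$. Lemma \ref{glue}
gives $W$ and a simply connected spin manifold $M$.

Suppose that $M$ has a $G$-structure. Extend the resulting class $z$ to an
integral class on $W$, and let $\zeta_i\in\Z$ be its value on the spheres
labelled $i$ (or zero if there are none). It restricts to zero on each copy of
$Y$, because $d<4l$. On an unlabelled block $z^2$ and the $\ph_i$ vanish. So
(\ref{A}) gives
$$
AK^k=\chi(M)=\mathcal E[M]=\mathcal E[N]=A\,\Phi(\zeta).
$$
The bracket in the definition of $\Phi$ is then a positive divisor of $K^k$.
This forces $F_q(\zeta)=0$ for all $q$, and hence $\zeta_0=\pm K$. Thus
$\zeta/\zeta_0$ is a solution of $\Sigma$ in $K^{-1}\Z$, and so is integral.

Conversely, let $\zeta$ be an integer solution with $\zeta_0=1$, so that
$\Phi(\zeta)=1$. Map each labelled block to $(S^d)^k$ with degree $\zeta_i$ on
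the factors labelled $i$, and map the other blocks to a point. As in Section 4
this extends over $W$. Combining it, if $m\ge6$, with the map $W\to S^{4l}$ of
Lemma \ref{glue}(c), we obtain $\varphi:W\to P$.

The bundle $\xi=\varphi^*g^*V$ has the same Pontrjagin character as $\tau W$,
apart from the rank. By Lemma \ref{KO}, $\xi\,|\,M$ is stably isomorphic to
$\tau M$. The degree of $\varphi$ on $N$, and hence on $M$, is $\Phi(\zeta)=1$.
So the Euler number of $\xi\,|\,M$ is $AK^k=\chi(M)$, and $\xi\,|\,M\cong\tau M$
by (A).

Therefore $M$ has a $G$-structure if and only if $\Sigma$ has an integer
solution, and Lemma \ref{H10} completes the proof.
\end{proof}

\begin{remark}
For $\Sp(3)\cdot\Sp(1)$ the polynomial $\mathcal E$ is cubic in $z$. By Theorem
\ref{reduction}, an algorithm for a single cubic equation in integers would
decide the existence of almost quaternionic structures in dimension $12$.
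\end{remark}

\section{Obstruction theory with finite coefficients}
It remains to prove Theorem \ref{reduction}. The idea is that, once the rational
equations are imposed, the other obstructions lie in finite groups and depend
only on cochains modulo a fixed integer. The finite search at the end is of the
kind introduced by Brown \cite{Br}.

\begin{proof}[Proof of Theorem \ref{reduction}]
We work with simplicial sets. Fix a finite simplicial complex $Z$ with an
$(n+1)$-connected map to $B\SO(v)$, such as a triangulated oriented
Grassmannian. Let $E\to Z$ be the fibration obtained by pulling back
$BG\to B\SO(v)$. The input gives a triangulation $X$ of $M$ and a simplicial map
$\theta:X\to Z$ classifying $\xi$. We have to decide whether $\theta$ lifts to
$E$.

Choose integral classes $y_i$ on $BG$, of degrees $d_i$, and $a_j$ on $B\SO(v)$,
of degrees $D_j\ge4$, which are polynomial generators of the two rational
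cohomology rings. After replacing the $a_j$ by multiples, we may assume that
$\rho^*a_j=F_j(y)$ in integral cohomology, where the $F_j$ have integer
coefficients. Represent the $a_j$ by cocycles on $Z$. We evaluate $F_j$ on
cochains by taking cup products in a fixed order.

For $R=\Z$ or $\Z/N$, define a simplicial set $E_0(R)$ over $Z$ as follows. A
$q$-simplex consists of a simplex $\sigma:\Delta^q\to Z$, normalized cocycles
$\eta_i\in Z^{d_i}(\Delta^q;\,R)$ and normalized cochains
$b_j\in C^{D_j-1}(\Delta^q;\,R)$ such that
$$
\delta b_j=F_j(\eta)-\sigma^*a_j .
$$
This is a principal fibration over $Z\times\prod K(R,d_i)$ with fibre
$\prod K(R,D_j-1)$. It is simply connected, and $E_0(\Z/N)$ has finitely many
simplices in each dimension.

The classes $y_i$ and the relations $\rho^*a_j=F_j(y)$ give a map
$E\to E_0(\Z)$ over $Z$. The maps $BG\to\prod K(\Z,d_i)$ and
$B\SO(v)\to\prod K(\Z,D_j)$ are rational equivalences. On comparing fibres over
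$Z$, we see that the homotopy fibre of $E\to E_0(\Z)$ has finite homotopy groups
$\pi_q$. Both spaces are simply connected, so the Moore--Postnikov tower
$$
E\to E_n\to\cdots\to E_1\to E_0=E_0(\Z)
$$
consists of principal fibrations with fibres $K(\pi_q,q)$. A map from $X$ to
$E_0$ lifts to $E$ if and only if it lifts to $E_n$.

We claim that, for some $N$, the tower $E_n\to\cdots\to E_0$ is pulled back from
a tower $E_n(N)\to\cdots\to E_0(\Z/N)$ of principal fibrations with the same
fibres. For a finite abelian group $\pi$ we have
$$
\varinjlim_N H^*(K(\Z/N,d);\,\pi)\cong H^*(K(\Z,d);\,\pi),
$$
where the integers $N$ are ordered by divisibility \cite[Section 6]{AM}. The
Serre spectral sequence commutes with such direct limits. Applying it to the
fibrations that define $E_0(R)$, we obtain
$$
\varinjlim_N H^*(E_0(\Z/N);\,\pi)\cong H^*(E_0;\,\pi).
$$
Suppose that $E_{q-1}$ is pulled back from $E_{q-1}(N)$, and define
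$E_{q-1}(N')$ for multiples $N'$ of $N$ by pullback. The Serre spectral sequence
over $E_0(\Z/N')$ then gives
$$
\varinjlim_{N'}H^*(E_{q-1}(N');\,\pi_q)\cong H^*(E_{q-1};\,\pi_q).
$$
So the next $k$-invariant comes from some $E_{q-1}(N')$, and we use it to define
$E_q(N')$. This proves the claim by induction. With the standard models for the
Eilenberg--MacLane fibrations, $E_n(N)$ has finitely many simplices in each
dimension. The integer $N$ and the $n$-skeleton of this tower are independent of
the input and are built into the algorithm.

A lift of $\theta$ to $E_0(R)$ is a pair $(\eta,b)$ of families of cocycles and
cochains on $X$ with $\delta b=F(\eta)-\theta^*a$. Call a pair
$(\bar\eta,\bar b)$ over $\Z/N$ \emph{good} if it lifts further to $E_n(N)$.
Since all the maps are Kan fibrations, the good pairs can be listed by a finite
search. The map $\theta$ lifts to $E$ if and only if some integral pair
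$(\eta,b)$ reduces to a good pair.

Fix a good pair. Discard it unless $\bar\eta$ is the reduction of an integral
cocycle $\eta_0$; this is a question of linear algebra. Choose an integral
cochain $b_0$ that lifts $\bar b$. The integral cocycles reducing to $\bar\eta$
are the cocycles $\eta=\eta_0+N\eta'$, with $\eta'$ an integral cocycle. Such an
$\eta$ belongs to an integral pair that reduces to $(\bar\eta,\bar b)$ if and
only if the integral cocycle
$$
\beta(\eta')=\frac1N\big(F(\eta_0+N\eta')-\theta^*a-\delta b_0\big)
$$
is a coboundary.

Compute an integer $N_1>0$ that annihilates the torsion in $H^*(X;\,\Z)$. An
integral class is zero if and only if it is rationally zero and divisible by
$N_1$. The class of $\beta(\eta')$ is rationally zero exactly when
$F([\eta])=a(\xi)$ in $H^*(M;\,\Q)$. Moreover $\beta(\eta')$ is a polynomial in
$\eta'$ with integer coefficients. So whether its class is divisible by $N_1$
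depends only on $\eta'$ modulo $N_1$ times the lattice of integral cocycles, and
we can list the residue classes for which it is.

Let $S$ be the set of rational cohomology classes of the cocycles
$\eta_0+N\eta'$, where $\eta'$ runs through these residue classes and
$(\bar\eta,\bar b)$ through the good pairs that were not discarded. It is a
computable finite union of cosets of $NN_1$ times the integral lattice in
$\bigoplus H^{d_i}(M;\,\Q)$. We have shown that $\theta$ lifts to $E$ if and
only if the equations $F_j(y)=a_j(\xi)$ have a solution $y\in S$.
\end{proof}

\section{Appendix}
Here we carry out the calculation of the Euler class that was used in Section 5.

\begin{proof}[Proof of Lemma \ref{coefficient}]
Up to sign, $e$ is the component of degree $4m$ of the total Chern class
$$
c=\prod_{i=1}^m(1+x+y_i)(1+x-y_i).
$$
The corresponding Chern character is
$$
\ch=\sum_{i=1}^m\big(\exp(x+y_i)+\exp(x-y_i)\big)=\tfrac12(1+\tanh x)\,\ph,
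$$
and $\log c=\sum_{r\ge1}(-1)^{r-1}(r-1)!\,\ch_r$. Put $\nu=2m$. On setting
$\ph=4m$ we get $c=\exp(\nu\Lambda)$, where
$$
\Lambda=x-\tfrac23x^3+\tfrac{16}5x^5-\tfrac{272}7x^7+\tfrac{7936}9x^9-\cdots.
$$
The coefficient of $x^{2m}$ in $\exp(2m\Lambda)$ is $44$ for $m=3$, $-1024$ for
$m=4$ and $40812$ for $m=5$. This proves the first assertion.

For $m\ge6$ put $b=2m-8$ and $\ph=4m+2\vartheta$, where $\vartheta$ has degree
$2b$ and $\vartheta^2=0$. Write $(b)_r=b(b+1)\cdots(b+r-1)$. Then
$$
c=\exp(\nu\Lambda)\,\big(1+(b-1)!\,\vartheta\,\Gamma\big),
$$
where
$$
\Gamma=-1+bx-\tfrac13(b)_3x^3+\tfrac2{15}(b)_5x^5-\tfrac{17}{315}(b)_7x^7
+O(x^9).
$$
The coefficients $g_r$ of $x^r$ in $\exp(\nu\Lambda)$ that we need are
\begin{gather*}
g_1=\nu,\qquad g_3=\frac{\nu^3}6-\frac{2\nu}3,\qquad
g_5=\frac{\nu^5}{120}-\frac{\nu^3}3+\frac{16\nu}5,\\
g_7=\frac{\nu^7}{5040}-\frac{\nu^5}{36}+\frac{82\nu^3}{45}-\frac{272\nu}7,
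\qquad
g_8=\frac{\nu^8}{40320}-\frac{\nu^6}{180}+\frac{29\nu^4}{45}
-\frac{4304\nu^2}{105}.
\end{gather*}
The coefficient of $\vartheta x^8$ in $c$ is $(b-1)!$ times
$$
-g_8+bg_7-\tfrac13(b)_3\,g_5+\tfrac2{15}(b)_5\,g_3-\tfrac{17}{315}(b)_7\,g_1 .
$$
In terms of $u=m-5$ this expression equals
\begin{multline*}
-\frac{2m}{315}\big(1385u^7+22691u^6+156157u^5+583711u^4\\
+1276755u^3+1624449u^2+1109223u+272349\big),
\end{multline*}
which is negative for all $u\ge0$.
\end{proof}

\end{document}
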